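\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dom}{\trianglerighteq}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Almost all graphs with bounded independence number\\ are $e$-positive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stanley asked in 1995 which graphs have an $e$-positive chromatic symmetric function. Every graph with independence number at most $2$ does, but for larger independence number the claw is already a counterexample. We prove that nevertheless, for every fixed $r$, almost all graphs with independence number at most $r$ are $e$-positive. It follows that there are $2^{(1-o(1))\binom n2}$ $e$-positive graphs on $n$ vertices, while the largest family we know of in the literature has $2^{(1/2+o(1))\binom n2}$ members. It also follows that a typical $e$-positive graph contains induced claws with the same density as a random graph.
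\end{abstract}

\section{Introduction}\label{sec:intro}

The chromatic symmetric function $X_G$, defined by Stanley \cite{Stan95}, refines the chromatic polynomial of a graph $G$ by recording how often each colour is used. The graph is called \emph{$e$-positive} if $X_G$ is a non-negative linear combination of elementary symmetric functions. Stanley asked which graphs are $e$-positive, and remarked that a complete characterization appears hopeless.

Work on this question has been organized around the claw $K_{1,3}$, the smallest graph that is not $e$-positive. Hikita \cite{Hikita}, using a reduction of Guay-Paquet \cite{GP}, proved the Stanley--Stembridge conjecture that incomparability graphs of $(\mathbf 3+\mathbf 1)$-free posets are $e$-positive. Recent preprints prove the Shareshian--Wachs refinement of this \cite{OAI}, and the $e$-positivity of proper circular-arc graphs \cite{Vailaya}. All these graphs are claw-free, although claw-free graphs in general need not even be Schur-positive \cite{MM,Prajapati}. Dahlberg, Foley and van Willigenburg \cite{DFvW} showed that $e$-positivity is logically independent both of containing an induced claw and of contracting to the claw. Their $e$-positive examples with claws are tadpoles and spiders, and later examples, such as those in \cite{SWW}, also come from thin families. This leaves open whether such graphs are the exception or the rule.

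One way to decide is to count. Graphs with independence number at most $2$ are $e$-positive \cite[Exercise 7.47]{ECII}, and there are $2^{(1/2+o(1))\binom n2}$ of them on $n$ labelled vertices. On this scale the whole class of claw-free graphs is no larger \cite{PS}, and we know of no larger family of $e$-positive graphs. In this paper we prove that the result for independence number $2$ extends, apart from a vanishing proportion of exceptions, to every independence number.
\begin{quote}
\emph{For every fixed $r$, the proportion of $e$-positive graphs among the graphs on $n$ vertices with independence number at most $r$ tends to $1$ as $n\to\infty$.}
\end{quote}
This is Theorem~\ref{the:main}. In Theorem~\ref{the:count} we use it to determine the logarithm of the number of $e$-positive graphs asymptotically, and to show that almost all $e$-positive graphs contain claws. Table~\ref{tab:count} summarizes these results.

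\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
class&$\log_2(\text{size})/\binom n2$ tends to&claw-free&$e$-positive\\
\hline\hline
independence number $\leq2$&$1/2$&all&all\\
\hline
claw-free&$1/2$&all&not all\\
\hline
independence number $\leq r$, where $r\geq3$&$1-1/r$&almost none&\textbf{almost all}\\
\hline
$e$-positive&$\mathbf 1$&\textbf{almost none}&all\\
\hline
\end{tabular}
\end{center}
\caption{Four classes of labelled graphs on $n$ vertices. The bold entries are the main results of this paper.}
\label{tab:count}
\end{table}

The difficulty is that an $e$-coefficient is a signed sum of numbers of colourings, and it can be exponentially smaller than its terms. Asymptotic formulas for the numbers of colourings therefore do not determine its sign. We instead estimate the signed sum directly, as a polynomial in the edges of a random graph, by means of the zeros of an auxiliary polynomial.

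Several ingredients come from earlier work. Reading $e$-coefficients as monomial symmetric functions of the zeros of an independence polynomial is an idea of Stanley \cite{Stan98}, recently developed by Siegl \cite{Siegl}, who relates such evaluations to log-majorization. The operator in Section~\ref{sec:zeros} is familiar from the theory of Jack polynomials \cite[Chapter VI]{MacD}, and its flow is a special case of Schur--Szeg\H{o} composition, or finite free multiplicative convolution \cite{MSS}. Comparing a count of spanning structures with an exponential of the number of edges follows Janson's treatment of perfect matchings and Hamilton cycles \cite{Janson}.

The paper is organized as follows. Section~\ref{sec:background} collects definitions and the results we quote. Section~\ref{sec:prevalence} deduces the main theorems from a statement about \emph{random clique graphs}, which are formed from $r$ disjoint cliques by adding random edges. Section~\ref{sec:zeros} establishes a positivity property in Lemma~\ref{lem:positive} and a strict inequality for zeros in Lemma~\ref{lem:strict}. Section~\ref{sec:random} uses these to prove that random clique graphs are $e$-positive with high probability, and to estimate all of their $e$-coefficients, in Theorem~\ref{the:random}.

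\section{Background}\label{sec:background}

We use the standard notation of \cite{MacD,ECII}. For partitions $\lambda,\mu\vdash n$ we write $\lambda'$ for the conjugate of $\lambda$, and $\lambda\dom\mu$ if $\lambda_1+\cdots+\lambda_k\geq\mu_1+\cdots+\mu_k$ for all $k$. Partitions are padded with zeros where necessary. The elementary, monomial and power sum symmetric functions are $e_\lambda$, $m_\lambda$ and $p_\lambda$, and square brackets denote the extraction of a coefficient. We write $[r]=\{1,\ldots,r\}$, $z^\lambda=\prod_i z_i^{\lambda_i}$, and $z^S=\prod_{i\in S}z_i$ for $S\subseteq[r]$.

The matrix expressing the $e_\mu$ in terms of the $m_\lambda$ is symmetric, and $e_{\lambda'}$ is $m_\lambda$ plus terms lower in dominance order \cite[Section 7.4]{ECII}. Inverting this matrix gives the following.

\begin{lemma}\label{lem:duality}
Write $m_\lambda=\sum_{\mu\vdash n}M_{\lambda\mu}e_\mu$. Then $M_{\lambda\mu}=0$ unless $\mu\dom\lambda'$, and every symmetric function $f$ of degree $n$ satisfies
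$$[e_\lambda]f=\sum_{\mu\vdash n}M_{\lambda\mu}\,[m_\mu]f.$$
\end{lemma}

All graphs are finite, simple and labelled. The \emph{independence number} of a graph is the largest size of a set of pairwise non-adjacent vertices. \emph{Almost all} graphs in a class have a property if the proportion of its members on $[n]$ with that property tends to $1$.

\begin{definition}\cite[Definition 2.1]{Stan95}
The \emph{chromatic symmetric function} of a graph $G$ with vertex set $V$ is
$$X_G=\sum_\kappa\prod_{v\in V}x_{\kappa(v)},$$
summed over all $\kappa:V\to\{1,2,\ldots\}$ that give adjacent vertices different values.
\end{definition}

Thus $[m_\mu]X_G$ is the number of ordered partitions $(S_1,S_2,\ldots)$ of $V$ into independent sets with $|S_i|=\mu_i$.

\begin{definition}
Let $\nu=(\nu_1,\ldots,\nu_r)\vdash n$ and $0<q<1$. Take disjoint sets $V_1,\ldots,V_r$ with $|V_a|=\nu_a$. A \emph{cross pair} consists of two vertices in different sets $V_a$, and a \emph{transversal} is a set meeting each $V_a$ at most once. In the \emph{random clique graph} $G(\nu,q)$ each $V_a$ is a clique, and each cross pair is, independently, a non-edge with probability $q$ and an edge otherwise. We call $\nu$ \emph{$\Delta$-balanced} if $\nu_1-\nu_r\leq\Delta$.
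\end{definition}

Many coefficients vanish whatever edges are chosen.

\begin{lemma}\label{lem:support}
If the vertex set of $G$ is partitioned into cliques of sizes $\nu_1,\ldots,\nu_r$, then $[e_\lambda]X_G=0$ unless $\lambda\dom\nu$.
\end{lemma}

\begin{proof}
A union of $k$ independent sets has at most $\sum_a\min(k,\nu_a)=\nu'_1+\cdots+\nu'_k$ vertices. Hence $[m_\mu]X_G\neq0$ implies $\nu'\dom\mu$. If $[e_\lambda]X_G\neq0$, then Lemma~\ref{lem:duality} gives a partition $\mu$ with $\nu'\dom\mu\dom\lambda'$, and so $\lambda\dom\nu$.
\end{proof}

We need two results from probabilistic combinatorics. The first is the theorem of Kolaitis, Pr\"omel and Rothschild, stated for complements.

\begin{lemma}\label{lem:KPR}\cite{KPR}
Fix $r\geq2$. For almost all graphs with independence number at most $r$, the vertex set is a union of $r$ cliques.
\end{lemma}

The second is the hypercontractive inequality.

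\begin{lemma}\label{lem:hyper}\cite[Chapter 10]{OD}
Let $(\chi_\epsilon)$ be finitely many independent copies of a two-valued random variable with mean $0$ and variance $1$, and put $\chi_\Gamma=\prod_{\epsilon\in\Gamma}\chi_\epsilon$. For every $\ell>2$ there is $B\geq1$, depending only on $\ell$ and the distribution, such that for all real numbers $g_\Gamma$,
$$\Big(\bE\Big|\sum_\Gamma g_\Gamma\chi_\Gamma\Big|^\ell\Big)^{2/\ell}\leq\sum_\Gamma B^{|\Gamma|}g_\Gamma^2.$$
\end{lemma}

We also use Hoeffding's inequality and the bounded differences inequality \cite{McD}. Finally, recall Karamata's inequality \cite[Chapter 3]{MOA}: if a real vector $x^*$ majorizes $x$ and $\psi$ is strictly convex, then $\sum\psi(x_i)\leq\sum\psi(x^*_i)$, with equality only if $x$ is a rearrangement of $x^*$.

\section{The prevalence of $e$-positivity}\label{sec:prevalence}

In Theorem~\ref{the:random} we will prove that, for fixed $r$, $\Delta$ and $q$, the graph $G(\nu,q)$ is $e$-positive with probability tending to $1$, uniformly over $\Delta$-balanced $\nu\vdash n$ with $r$ parts. Here we derive the consequences. We begin with a routine passage from random clique graphs to uniformly random graphs.

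\begin{lemma}\label{lem:transfer}
Fix $r\geq2$ and a graph property $\cQ$. Suppose that, for every $\Delta$, the graph $G(\nu,1/2)$ has $\cQ$ with probability tending to $1$, uniformly over $\Delta$-balanced $\nu\vdash n$ with $r$ parts. Then almost all graphs with independence number at most $r$ have $\cQ$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:KPR} it suffices to consider the set $\mathcal B_n$ of graphs on $[n]$ whose vertex set is a union of $r$ cliques. The number of pairs consisting of a graph on $[n]$ and an ordered partition of it into cliques of sizes $n_1,\ldots,n_r$ is
\begin{equation}\label{eq:pairs}
\frac{n!}{n_1!\cdots n_r!}\;2^{(1-1/r)n^2/2}\;2^{-\sum_a(n_a-n/r)^2/2}.
\end{equation}
The first and last factors are both largest when the sizes differ by at most $1$. Let $Z_n$ be the value of \eqref{eq:pairs} for one such choice of sizes, and note that its last factor is at least $2^{-r/2}$.

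Summing \eqref{eq:pairs} over the sizes with $\max n_a-\min n_a>\Delta$ gives at most $\eta(\Delta)Z_n$, where $\eta(\Delta)$ does not depend on $n$ and tends to $0$ as $\Delta\to\infty$. There are at most $(2\Delta+1)^r$ other choices of sizes, and by hypothesis each gives $o(Z_n)$ pairs whose graph fails $\cQ$. As $\Delta$ is arbitrary, $o(Z_n)$ members of $\mathcal B_n$ fail $\cQ$.

It remains to show that $|\mathcal B_n|\geq(1-o(1))Z_n/r!$. Consider $G(\nu,1/2)$ with $\nu$ being $1$-balanced, and let $v,v'\in V_a$. Choose $\lfloor n/r\rfloor$ disjoint sets $S$, each with one vertex from every $V_b$ with $b\neq a$. The events that $S\cup\{v\}$ and $S\cup\{v'\}$ are both independent sets are mutually independent, and they have a fixed positive probability. So with probability tending to $1$ such a set $S$ exists for all $a$, $v$ and $v'$. In that case, in any partition into $r$ cliques, $S$ occupies $r-1$ of the cliques and $v,v'$ both lie in the remaining one. Hence each $V_a$ lies in a single clique. These cliques are distinct, since there is an independent set of size $r$. The partition is therefore unique up to order, which gives the bound.
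\end{proof}

\begin{theorem}\label{the:main}
For every fixed $r\geq2$, almost all graphs with independence number at most $r$ are $e$-positive. If $r\geq3$, then almost all of them also contain an induced claw and contract to the claw.
\end{theorem}

\begin{proof}
The first statement follows from Theorem~\ref{the:random} and Lemma~\ref{lem:transfer}.

For the second, let $r\geq3$ and consider $G(\nu,1/2)$ with $\nu$ being $\Delta$-balanced. There are linearly many disjoint sets consisting of two vertices of $V_1$, one of $V_2$ and one of $V_3$, and each independently induces a claw with a fixed positive probability. Hence with probability tending to $1$ there is an induced claw. With probability tending to $1$ every two vertices also have at least four common neighbours. Deleting the three leaves of the claw then leaves a connected graph, and contracting this graph to one vertex gives the claw. Now apply Lemma~\ref{lem:transfer} again.
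\end{proof}

For a graph $H$ on $k$ vertices, the \emph{density} of $H$ in $G$ is the proportion of $k$-sets of vertices of $G$ that induce a copy of $H$. Let $d(H)$ be the probability that a uniformly random graph on $[k]$ is isomorphic to $H$. For example, $d(K_{1,3})=1/16$.

\begin{theorem}\label{the:count}
Fix $\eta>0$ and a graph $H$.
\begin{enumerate}
\item Almost every graph on $n$ vertices can be made $e$-positive by adding at most $\eta n^2$ edges.
\item The number of $e$-positive graphs on $[n]$ is $2^{(1-o(1))\binom n2}$.
\item In almost all $e$-positive graphs, the density of $H$ is within $\eta$ of $d(H)$. In particular, almost all $e$-positive graphs contain an induced claw.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $r\geq2$ and a partition of $[n]$ into $r$ sets whose sizes form a $1$-balanced partition $\nu$. Turning these sets into cliques adds at most $n^2/(2r)$ edges, and transforms a uniformly random graph into $G(\nu,1/2)$. Taking $r$ large, Theorem~\ref{the:random} gives the first part.

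The same theorem shows that there are at least $(1-o(1))2^{(1-1/r)\binom n2}$ $e$-positive graphs on $[n]$. This holds for every $r$, which gives the second part.

Adding or deleting an edge changes the density of $H$ by $O(n^{-2})$. By the bounded differences inequality there is $c>0$ such that, for large $n$, at most $2^{(1-c)\binom n2}$ graphs on $[n]$ have density further than $\eta$ from $d(H)$. The third part now follows from the second.
\end{proof}

\section{A positive flow and its zeros}\label{sec:zeros}

In this section $r\geq2$ is fixed, and symmetric functions are evaluated in $r$ variables. For $u\in\bC^r$ and $\tau>0$ define $z=z(u,\tau)\in\bC^r$ by
\begin{equation}\label{eq:flow}
e_k(z)=e^{\tau k(r-k)}e_k(u)\quad\text{for }1\leq k\leq r,\qquad |z_1|\geq\cdots\geq|z_r|.
\end{equation}
Ties in modulus are broken arbitrarily. Put $\one=(1,\ldots,1)$ and $y=y(\tau)=z(\one,\tau)$, so that $y_1\cdots y_r=1$. The connection with random graphs is that, for $q=e^{-2\tau}$,
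\begin{equation}\label{eq:qtau}
q^{\binom k2}=q^{k(r-1)/2}\,e^{\tau k(r-k)},
\end{equation}
and the left side is the probability that a transversal of size $k$ is independent. Our first lemma will show that the expectation of $X_{G(\nu,q)}$ is $e$-positive.

\begin{lemma}\label{lem:positive}
For every partition $\lambda$ with at most $r$ parts,
$$m_\lambda(z(u,\tau))=\sum_\mu t_{\lambda\mu}\,m_\mu(u),$$
summed over partitions $\mu$ of the same size with at most $r$ parts. The numbers $t_{\lambda\mu}=t_{\lambda\mu}(\tau)$ are non-negative, and $t_{\lambda\mu}>0$ if $\lambda\dom\mu$.
\end{lemma}

\begin{proof}
Consider the derivation
$$D=\sum_{i<j}\frac{z_i+z_j}{z_i-z_j}\Big(z_i\frac{\partial}{\partial z_i}-z_j\frac{\partial}{\partial z_j}\Big).$$
Its $(i,j)$ summand sends $e_k$ to the sum of those monomials $z^S$, with $|S|=k$, for which $S$ contains exactly one of $i,j$. Hence $De_k=k(r-k)e_k$. So $e^{\tau D}$ is the automorphism of the algebra of symmetric polynomials that multiplies $e_k$ by $e^{\tau k(r-k)}$, and $m_\lambda(z(u,\tau))=(e^{\tau D}m_\lambda)(u)$.

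The $(i,j)$ summand of $D$ kills $z_i^az_j^a$, and for $a>b$ it sends $z_i^az_j^b+z_i^bz_j^a$ to
$$(a-b)\Big(z_i^az_j^b+2\sum_{b<h<a}z_i^hz_j^{a+b-h}+z_i^bz_j^a\Big).$$
Thus the matrix of $D$ in the monomial basis is non-negative. Its $(\lambda,\mu)$ entry is positive if $\mu$ arises from $\lambda$ by moving one unit from a part to another part, possibly zero, that is smaller by at least $2$. These moves generate the dominance order, so the result follows from the exponential series.
\end{proof}

The next lemma is classical, at least as regards the reality of the zeros, which goes back to Laguerre. We include a short proof.

\begin{lemma}\label{lem:real}
For all $\tau>0$ the entries of $y(\tau)$ are real, and $y_1>\cdots>y_r>0$.
\end{lemma}

\begin{proof}
Let $q=e^{-2\tau}$ and $f_r(t)=\sum_k\binom rkq^{\binom k2}t^k$. By \eqref{eq:qtau} we have $f_r(t)=\prod_i(1+q^{(r-1)/2}y_it)$. We show by induction that $f_r$ has zeros $-a_1,\ldots,-a_r$ with $a_1>0$ and $a_{i+1}>a_i/q$. This is clear for $f_1(t)=1+t$.

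Put $a_0=0$ and $a_{r+1}=\infty$. Pascal's rule gives $f_{r+1}(t)=f_r(t)+tf_r(qt)$. Therefore both
$$f_{r+1}(-a_i)=-a_if_r(-qa_i)\quad\text{and}\quad f_{r+1}(-a_i/q)=f_r(-a_i/q)$$
have sign $(-1)^i$ for $1\leq i\leq r$. Also $f_{r+1}(0)=1$, and $f_{r+1}$ has sign $(-1)^{r+1}$ near $-\infty$. So $f_{r+1}$ has a zero $-b_i$ with $a_{i-1}/q<b_i<a_i$ for each $1\leq i\leq r+1$, and $b_{i+1}>a_i/q>b_i/q$.
\end{proof}

We will need to differentiate along the flow \eqref{eq:flow}. On the open set of coefficient vectors $(e_1(z),\ldots,e_r(z))$ for which $|z_k|>|z_{k+1}|$, the product $z_1\cdots z_k$ is holomorphic and non-zero. The flow is generated by the vector field $\sum_j j(r-j)e_j\,\partial/\partial e_j$, which equals $D$ wherever the $z_i$ are distinct. At such points the definition of $D$ gives
\begin{equation}\label{eq:derivative}
\frac{d}{d\tau}\log(z_1\cdots z_k)=\sum_{i\leq k<j}\frac{z_i+z_j}{z_i-z_j}=k(r-k)+2\sum_{h\geq1}p_h(z_1^{-1},\ldots,z_k^{-1})\,p_h(z_{k+1},\ldots,z_r).
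\end{equation}
By continuity this holds whenever $|z_k|>|z_{k+1}|$.

The weak form of the following inequality is a special case of a theorem of de Bruijn and Springer \cite{dBS}. For us it is essential that the inequality is strict.

\begin{lemma}\label{lem:strict}
Suppose $|u_1|=\cdots=|u_r|=1$ and the $u_a$ are not all equal. Then for $\tau>0$ and $1\leq k<r$, the vector $z=z(u,\tau)$ satisfies
$$|z_1\cdots z_k|<y_1\cdots y_k.$$
\end{lemma}

\begin{proof}
Write $L_i(\tau)=\log|z_1\cdots z_i|$ and $L^*_i(\tau)=\log(y_1\cdots y_i)$. Both vanish for $i=0$ and for $i=r$. Since $|m_\mu(u)|\leq m_\mu(\one)$, Lemma~\ref{lem:positive} applied to the partition with $i$ parts equal to $j$ gives
$$\Big|\sum_{|S|=i}(z^S)^j\Big|\leq\sum_{|S|=i}(y^S)^j\quad\text{for all }j\geq1.$$
For complex numbers $w_S$ we have $\limsup_j|\sum_S w_S^j|^{1/j}=\max_S|w_S|$, as can be seen from the poles of $\sum_S(1-w_St)^{-1}$. Hence
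\begin{equation}\label{eq:weak}
L_i(\tau)\leq L^*_i(\tau)\quad\text{for all $i$ and all }\tau>0.
\end{equation}

Suppose that $L_k=L_k^*$ at some $\tau>0$. By \eqref{eq:weak}, at this value of $\tau$ the vector $(\log y_i)_{i\leq k}$ majorizes $(\log|z_i|)_{i\leq k}$, and $(\log y_j)_{j>k}$ majorizes $(\log|z_j|)_{j>k}$. In particular $|z_k|\geq y_k>y_{k+1}\geq|z_{k+1}|$, so $L_k$ is differentiable there. Since $L_k-L^*_k$ has a maximum there, the derivatives of $L_k$ and $L^*_k$ agree. By \eqref{eq:derivative},
\begin{equation}\label{eq:equality}
\sum_{h\geq1}\re\sum_{i\leq k<j}\Big(\frac{z_j}{z_i}\Big)^h=\sum_{h\geq1}\sum_{i\leq k<j}\Big(\frac{y_j}{y_i}\Big)^h.
\end{equation}
On the other hand, Karamata's inequality for the functions $e^{-hx}$ and $e^{hx}$ gives, for every $h\geq1$,
$$\re\sum_{i\leq k<j}\Big(\frac{z_j}{z_i}\Big)^h\leq\Big(\sum_{i\leq k}|z_i|^{-h}\Big)\Big(\sum_{j>k}|z_j|^h\Big)\leq\Big(\sum_{i\leq k}y_i^{-h}\Big)\Big(\sum_{j>k}y_j^h\Big).$$
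By \eqref{eq:equality} all these inequalities are equalities. For $h=1$, the first equality says that $z_j/z_i>0$ whenever $i\leq k<j$, and the second says that $|z_i|=y_i$ for all $i$. Thus $z=\zeta y$ with $|\zeta|=1$. Now \eqref{eq:flow} gives $|e_1(u)|=e_1(\one)=r$, so the $u_a$ are all equal, a contradiction.
\end{proof}

\section{Random clique graphs}\label{sec:random}

Throughout this section we fix $r\geq2$, $\Delta\geq0$ and $0<q<1$, and define $\tau>0$ by $q=e^{-2\tau}$. We take $n$ large, let $\nu\vdash n$ be $\Delta$-balanced with $r$ parts, and put $G=G(\nu,q)$. The letters $c$ and $C$ denote positive constants that may change from line to line. These and all implied constants may depend on the fixed parameters, but never on $n$, $\nu$ or $\lambda$.

We first expand $[e_\lambda]X_G$ as a polynomial in the edges. Put $\sigma=\sqrt{(1-q)/q}$. For each cross pair $\epsilon$ define $\chi_\epsilon$ by
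$$q(1+\sigma\chi_\epsilon)=\begin{cases}1&\text{if $\epsilon$ is not an edge of $G$,}\\0&\text{otherwise.}\end{cases}$$
The $\chi_\epsilon$ are independent, with mean $0$ and variance $1$. We regard a set $\Gamma$ of cross pairs as a graph without isolated vertices, and call it \emph{admissible} if the vertex set of each component is a transversal. The \emph{pattern} of a component is the set of indices $a$ such that it meets $V_a$. Patterns belong to
$$\cP=\{P\subseteq[r]:|P|\geq2\}.$$
For admissible $\Gamma$, let $\gamma_P$ be the number of components with pattern $P$, and let $v_a$ be the number of vertices of $\Gamma$ in $V_a$.

Introduce variables $\omega=(\omega_P)_{P\in\cP}$. For $S\subseteq[r]$ and $k\geq1$ set
$$b_S(\omega)=\sum_{\pi}\ \prod_{P\in\pi,\ |P|\geq2}\omega_P,\qquad E_k(u,\omega)=\sum_{|S|=k}b_S(\omega)\,u^S,$$
where $\pi$ runs over the set partitions of $S$. Define $z=z(u;\omega)\in\bC^r$ by
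$$e_k(z)=e^{\tau k(r-k)}E_k(u,\omega)\quad\text{for }1\leq k\leq r,\qquad|z_1|\geq\cdots\geq|z_r|.$$
For $\omega=0$ this is the vector in \eqref{eq:flow}. If $\lambda\vdash n$ has at most $r$ parts, then $m_\lambda(z(u;\omega))$ is a polynomial in $u$ and $\omega$ that is homogeneous of degree $n$ in $u$. We define
$$W_\lambda(\omega)=[u^\nu]\,m_\lambda(z(u;\omega)),$$
so that $W_\lambda(0)=t_{\lambda\nu}$. We write $\partial^\gamma=\prod_P(\partial/\partial\omega_P)^{\gamma_P}$ and $|\gamma|=\sum_P\gamma_P$.

\begin{lemma}\label{lem:expansion}
If $\lambda\dom\nu$, then
$$[e_\lambda]X_G=q^{n(r-1)/2}\sum_{\Gamma\text{ admissible}}\sigma^{|\Gamma|}\chi_\Gamma\ \prod_{a=1}^r(\nu_a-v_a)!\ \ \partial^\gamma W_\lambda(0).$$
In particular, $\bE\,[e_\lambda]X_G=q^{n(r-1)/2}\,\nu_1!\cdots\nu_r!\;t_{\lambda\nu}>0$.
\end{lemma}

\begin{proof}
Every independent set is a transversal. For a transversal $S$, the indicator that $S$ is independent is $q^{\binom{|S|}2}\prod_{\epsilon\subseteq S}(1+\sigma\chi_\epsilon)$. Expanding these products gives
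$$[m_\mu]X_G=q^{\sum_i\binom{\mu_i}2}\sum_\Gamma\sigma^{|\Gamma|}\chi_\Gamma\,N_\mu(\Gamma).$$
Here $N_\mu(\Gamma)$ counts the ordered partitions $(S_1,S_2,\ldots)$ of the vertex set into transversals with $|S_i|=\mu_i$ such that every component of $\Gamma$ lies within some $S_i$. It is zero unless $\Gamma$ is admissible.

Let $\Gamma$ be admissible. In such a partition, each $S_i$ splits into components of $\Gamma$ and single vertices outside $\Gamma$. Recording which sets $V_a$ each piece meets gives a set partition $\pi_i$ of a $\mu_i$-subset of $[r]$. In the sequence $(\pi_1,\pi_2,\ldots)$, each index $a$ occurs $\nu_a$ times, and each $P\in\cP$ occurs $\gamma_P$ times as a block. The number of sequences with these two properties is $[u^\nu\omega^\gamma]\prod_iE_{\mu_i}(u,\omega)$. Each of them has $\nu_a-v_a$ blocks equal to $\{a\}$, and so arises from exactly $\prod_P\gamma_P!\prod_a(\nu_a-v_a)!$ partitions. Using \eqref{eq:qtau}, we obtain
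$$q^{\sum_i\binom{\mu_i}2}N_\mu(\Gamma)=q^{n(r-1)/2}\prod_a(\nu_a-v_a)!\ \ \partial^\gamma\,[u^\nu]\,e_\mu(z(u;\omega))\Big|_{\omega=0}.$$
Both sides vanish if $\mu_1>r$. Multiplying by $M_{\lambda\mu}$ and summing over $\mu$ gives the expansion, by Lemma~\ref{lem:duality}. The expectation is the term with $\Gamma=\emptyset$, which is positive by Lemma~\ref{lem:positive}.
\end{proof}

\begin{example}
Although $n$ is not large here, take $\nu=(1,1)$ and $\lambda=(2)$. Then $m_\lambda=e_1^2-2e_2$ and $W_\lambda(\omega)=2/q-2(1+\omega)$. The expansion reads $[e_2]X_G=2-2q(1+\sigma\chi)$. This is $2$ if $G=K_2$ and $0$ otherwise, in agreement with $X_{K_2}=2e_2$ and $X_{K_1\cup K_1}=e_1^2$.
\end{example}

We next estimate $W_\lambda$ by integrating over a torus. For $\phi\in[-\pi,\pi]^{r-1}$ put $\phi_r=0$ and
$$\bar\phi=\frac1r\sum_{a=1}^r\phi_a,\qquad u(\phi)_a=e^{\mathrm i(\phi_a-\bar\phi)},\qquad Q(\phi)=\frac1{2r(r-1)}\sum_{a=1}^r(\phi_a-\bar\phi)^2.$$
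The quadratic form $Q$ is positive definite, the entries of $u(\phi)$ have product $1$, and they are all equal only if $\phi=0$. For $1\leq k\leq r$ let
$$\kappa_k=\sum_{i\leq k<j}\frac{y_i+y_j}{y_i-y_j}.$$
By Lemma~\ref{lem:real} we have $\kappa_k>0$ for $k<r$. We write $|\phi|$ for the Euclidean norm and $\|\omega\|=\max_P|\omega_P|$.

\begin{lemma}\label{lem:pointwise}
There are vectors $\theta^{(1)},\ldots,\theta^{(r)}\in\bR^{\cP}$ such that $z=z(u(\phi);\omega)$ has the following properties.
\begin{enumerate}
\item Near $(\phi,\omega)=(0,0)$, for $1\leq k\leq r$,
$$\log\frac{z_1\cdots z_k}{y_1\cdots y_k}=-\kappa_kQ(\phi)+\theta^{(k)}\cdot\omega+O\big(|\phi|^3+|\phi|\|\omega\|+\|\omega\|^2\big).$$
\item For all $\phi\in[-\pi,\pi]^{r-1}$, all $\omega\in\bC^{\cP}$ and $1\leq k<r$,
$$|z_1\cdots z_k|\leq y_1\cdots y_k\,\exp\big(\re(\theta^{(k)}\cdot\omega)-c|\phi|^2+C\|\omega\|^2\big).$$
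For $k=r$ the same holds without the term $-c|\phi|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:real} the $z_i$ are analytic in $(\phi,\omega)$ near the origin, and they are real when $\phi=0$ and $\omega$ is real. Let $\theta^{(k)}$ be the gradient of $\log(z_1\cdots z_k)$ with respect to $\omega$ at the origin, which is therefore real.

Put $\psi_a=\phi_a-\bar\phi$. Since $\sum_a\psi_a=0$, we have
$$\sum_{|S|=j}\sum_{a\in S}\psi_a=0\quad\text{and}\quad\sum_{|S|=j}\Big(\sum_{a\in S}\psi_a\Big)^2=\binom{r-2}{j-1}\sum_a\psi_a^2=2\binom rj\,j(r-j)\,Q(\phi).$$
Hence $e_j(u(\phi))=\binom rj e^{-j(r-j)Q(\phi)}+O(|\phi|^3)$ for every $j$. It follows that
$$z(u(\phi);0)=y(\tau-Q(\phi))+O(|\phi|^3).$$
The first part now follows from \eqref{eq:derivative} and Taylor's theorem.

For the second part let $k<r$, and consider three regions. The first part gives the bound when $|\phi|\leq\rho$ and $\|\omega\|\leq\rho$, for some small $\rho>0$, because $|\phi|\|\omega\|$ is at most an arbitrarily small multiple of $|\phi|^2$ plus a multiple of $\|\omega\|^2$.

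Next, $|z_1\cdots z_k|$ is continuous in $(\phi,\omega)$. By Lemma~\ref{lem:strict} and compactness there are $\eta>0$ and $0<\rho'\leq\rho$ such that
$$|z_1\cdots z_k|\leq y_1\cdots y_k\exp\big(\re(\theta^{(k)}\cdot\omega)-\eta\big)\quad\text{if }|\phi|\geq\rho\text{ and }\|\omega\|\leq\rho'.$$
Since $\phi$ is bounded, this gives the bound in that region after decreasing $c$.

Finally, $|z_1|\leq C(1+\|\omega\|)^r$ for all $\phi$ and $\omega$, so the bound holds for $\|\omega\|\geq\rho'$ after increasing $C$.

For $k=r$ the product $z_1\cdots z_r=b_{[r]}(\omega)$ does not depend on $\phi$. The bound then follows from the first part for small $\omega$, and from polynomial growth for all other $\omega$.
\end{proof}

The following is our main estimate. It holds uniformly in $\lambda$, including the partitions close to $\nu$ for which the integral has no sharp peak.

\begin{lemma}\label{lem:key}
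Let $\lambda\dom\nu$, and put $s=\lambda_1-\lambda_r$ and $\theta=\sum_{k=1}^r(\lambda_k-\lambda_{k+1})\theta^{(k)}$. Then $\|\theta\|\leq Cn$, and
\begin{enumerate}
\item $c\,y^\lambda(1+s)^{-(r-1)/2}\leq W_\lambda(0)\leq C\,y^\lambda(1+s)^{-(r-1)/2}$ and
\item $|W_\lambda(\omega)|\leq C\,W_\lambda(0)\exp\big(\re(\theta\cdot\omega)+Cn\|\omega\|^2\big)$ for all $\omega\in\bC^\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\lambda\dom\nu$, the partition $\lambda$ has at most $r$ parts and $\lambda_r\leq\nu_r$. The bound on $\theta$ is clear. The Laurent polynomial $m_\lambda(z(u;\omega))u^{-\nu}$ is homogeneous of degree $0$ in $u$, so its value at $u(\phi)$ equals its value at $(e^{\mathrm i\phi_1},\ldots,e^{\mathrm i\phi_{r-1}},1)$. Therefore
\begin{equation}\label{eq:integral}
W_\lambda(\omega)=\frac1{(2\pi)^{r-1}}\int_{[-\pi,\pi]^{r-1}}m_\lambda\big(z(u(\phi);\omega)\big)\,u(\phi)^{-\nu}\,d\phi.
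\end{equation}
As the $z_i$ are ordered by modulus, Lemma~\ref{lem:pointwise} gives
\begin{equation}\label{eq:dominate}
|m_\lambda(z)|\leq r!\prod_{k=1}^r|z_1\cdots z_k|^{\lambda_k-\lambda_{k+1}}\leq r!\,y^\lambda\exp\big(\re(\theta\cdot\omega)-cs|\phi|^2+Cn\|\omega\|^2\big).
\end{equation}
Integrating, we get
$$|W_\lambda(\omega)|\leq C\,y^\lambda(1+s)^{-(r-1)/2}\exp\big(\re(\theta\cdot\omega)+Cn\|\omega\|^2\big).$$
So both parts follow once we prove the lower bound for $W_\lambda(0)$. From now on $\omega=0$.

First let $s$ be large. Put $R(z)=m_\lambda(z)/z^\lambda$. This is a sum of at most $r!$ Laurent monomials, one of which is $1$, and each has modulus at most $1$ when $|z_1|\geq\cdots\geq|z_r|>0$. Thus $1\leq R(y)\leq r!$, and $R$ is holomorphic and bounded by $r!$ on a complex neighbourhood of $y$ that does not depend on $\lambda$. By Cauchy's estimates, $R(z(u(\phi);0))=R(y)+O(|\phi|)$ near $\phi=0$. Since $\nu$ is $\Delta$-balanced and the entries of $u(\phi)$ have product $1$, we also have $u(\phi)^{-\nu}=1+O(|\phi|)$. Lastly, Lemma~\ref{lem:pointwise} gives
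$$z^\lambda=y^\lambda\exp\big(-s\kappa Q(\phi)+O(s|\phi|^3)\big),\quad\text{where}\quad\kappa=\frac1s\sum_{k<r}(\lambda_k-\lambda_{k+1})\kappa_k.$$
The number $\kappa$ is a weighted average of $\kappa_1,\ldots,\kappa_{r-1}$, so $c\leq\kappa\leq C$.

Substitute $\phi=x/\sqrt s$ in \eqref{eq:integral}. As $s\to\infty$, the integrand divided by $y^\lambda$ is $R(y)e^{-\kappa Q(x)}+o(1)$, uniformly for bounded $x$ and uniformly in $\lambda$ and $\nu$. By \eqref{eq:dominate} it is also bounded in modulus by $r!\,e^{-c|x|^2}$. Hence
$$\frac{s^{(r-1)/2}\,W_\lambda(0)}{y^\lambda}=\frac{R(y)}{(2\pi)^{r-1}}\int_{\bR^{r-1}}e^{-\kappa Q(x)}\,dx+o(1).$$
This proves the lower bound for all $s\geq s_0$, where $s_0$ is a constant.

Now let $s<s_0$. Subtract $\lambda_r$ from each of the $r$ entries of $\lambda$ and of $\nu$, to obtain partitions $\tilde\lambda\dom\tilde\nu$ of size at most $rs_0$. Since $m_\lambda=e_r^{\lambda_r}m_{\tilde\lambda}$ and $e_r(z)=u_1\cdots u_r$, we have $W_\lambda(0)=t_{\tilde\lambda\tilde\nu}$. Also $y^\lambda=y^{\tilde\lambda}$. There are only finitely many such pairs $(\tilde\lambda,\tilde\nu)$, and $t_{\tilde\lambda\tilde\nu}>0$ for each of them by Lemma~\ref{lem:positive}. So the lower bound holds in this case too.
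\end{proof}

In view of Lemma~\ref{lem:expansion}, we convert this into an estimate for derivatives. We write $\theta^\gamma=\prod_P\theta_P^{\gamma_P}$.

\begin{lemma}\label{lem:derivatives}
If $\lambda\dom\nu$ and $1\leq|\gamma|\leq n$, then
$$\left|\frac{\partial^\gamma W_\lambda(0)}{W_\lambda(0)}-\theta^\gamma\right|\leq n^{-1/2}(Cn)^{|\gamma|}\quad\text{and}\quad\left|\frac{\partial^\gamma W_\lambda(0)}{W_\lambda(0)}\right|\leq(Cn)^{|\gamma|}.$$
\end{lemma}

\begin{proof}
The entire function $g(\omega)=e^{-\theta\cdot\omega}W_\lambda(\omega)/W_\lambda(0)$ satisfies $g(0)=1$, and $|g(\omega)|\leq Ce^{Cn\|\omega\|^2}$ by Lemma~\ref{lem:key}. Let $\delta$ be a multi-index with $1\leq j=|\delta|\leq n$. Cauchy's estimate on the polydisc of radius $\sqrt{j/n}$ gives
$$|\partial^\delta g(0)|\leq j^j\,Ce^{Cj}(n/j)^{j/2}\leq(Cn)^j(j/n)^{j/2}\leq(Cn)^j(j/n)^{1/2}\leq n^{-1/2}(Cn)^j.$$
By Leibniz's rule,
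$$\frac{\partial^\gamma W_\lambda(0)}{W_\lambda(0)}=\theta^\gamma+\sum_{0\neq\delta\leq\gamma}\binom\gamma\delta\theta^{\gamma-\delta}\,\partial^\delta g(0).$$
Both bounds follow, since $\|\theta\|\leq Cn$ and the binomial coefficients sum to at most $2^{|\gamma|}$.
\end{proof}

We can now compare each coefficient with a product that is visibly positive. Fix $\lambda\dom\nu$. For a cross pair $\epsilon$ between $V_a$ and $V_b$ put
$$\beta_\epsilon=\frac{\sigma\,\theta_{\{a,b\}}}{\nu_a\nu_b}.$$
This is real, and $|\beta_\epsilon|\leq C/n$. Define
$$F=\frac{[e_\lambda]X_G}{\bE\,[e_\lambda]X_G}=\sum_\Gamma F_\Gamma\chi_\Gamma\qquad\text{and}\qquad Y=\prod_\epsilon(1+\beta_\epsilon\chi_\epsilon)=\sum_\Gamma Y_\Gamma\chi_\Gamma.$$

\begin{lemma}\label{lem:compare}
For every fixed $\ell>2$ we have $\bE|F-Y|^\ell=O(n^{-\ell/2})$, uniformly in $\lambda\dom\nu$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hyper} it suffices to prove that, for each fixed $B\geq1$,
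\begin{equation}\label{eq:goal}
\sum_\Gamma B^{|\Gamma|}(F_\Gamma-Y_\Gamma)^2=O(1/n).
\end{equation}
We have $F_\emptyset=Y_\emptyset=1$ and $Y_\Gamma=\prod_{\epsilon\in\Gamma}\beta_\epsilon$. Write $(N)_v=N(N-1)\cdots(N-v+1)$. By Lemma~\ref{lem:expansion}, $F_\Gamma=0$ unless $\Gamma$ is admissible, in which case
\begin{equation}\label{eq:FGamma}
F_\Gamma=\frac{\sigma^{|\Gamma|}}{\prod_a(\nu_a)_{v_a}}\cdot\frac{\partial^\gamma W_\lambda(0)}{W_\lambda(0)}.
\end{equation}
We will use the elementary bounds $(N)_v\geq(N/e)^v$ and $0\leq1-(N)_v/N^v\leq v^2/N$, valid for $0\leq v\leq N$, together with $\nu_a\geq cn$. We split the sum \eqref{eq:goal} into three parts.

First, consider the matchings $\Gamma$ with $d\geq1$ pairs. These are admissible, and $Y_\Gamma=\sigma^d\theta^\gamma/\prod_a\nu_a^{v_a}$. By \eqref{eq:FGamma}, Lemma~\ref{lem:derivatives} and the bounds above,
$$|F_\Gamma-Y_\Gamma|\leq n^{-1/2}(Cn)^d(C/n)^{2d}+(Cn)^d(C/n)^{2d}\,\frac{Cd^2}n\leq n^{-1/2}(C/n)^d.$$
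There are at most $n^{2d}/d!$ such matchings. So the matchings contribute at most $n^{-1}\sum_dC^d/d!=O(1/n)$.

For all other $\Gamma$ we use $(F_\Gamma-Y_\Gamma)^2\leq2F_\Gamma^2+2Y_\Gamma^2$.

Second, consider the terms $Y_\Gamma^2$ where $\Gamma$ is not a matching. If such a set has $d$ pairs, then two of them share a vertex, so there are at most $n^3\cdot n^{2(d-2)}/(d-2)!$ choices for it. Since $|Y_\Gamma|\leq(C/n)^d$, these terms contribute at most $n^{-1}\sum_{d\geq2}C^d/(d-2)!=O(1/n)$.

Third, consider the terms $F_\Gamma^2$ where $\Gamma$ is admissible but not a matching. Let its components have $k_1,\ldots,k_j$ vertices. Then $2\leq k_i\leq r$ for all $i$, some $k_i\geq3$, and $|\Gamma|\leq r^2j$. By \eqref{eq:FGamma} and Lemma~\ref{lem:derivatives},
$$B^{|\Gamma|}F_\Gamma^2\leq\prod_{i=1}^jC\,n^{2-2k_i}.$$
There are at most $Cn^k$ possible components with $k\leq r$ vertices. Hence the sum of the weights $Cn^{2-2k}$ over all possible components is some $A=O(1)$, and the sum over those with $k\geq3$ is some $A'=O(1/n)$. Choosing one component with at least three vertices and then the set of remaining components, we see that these terms contribute at most
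$$A'\sum_{j\geq1}\frac{A^{j-1}}{(j-1)!}=A'e^A=O(1/n).$$
This proves \eqref{eq:goal}.
\end{proof}

We have arrived at the theorem that was used in Section~\ref{sec:prevalence}.

\begin{theorem}\label{the:random}
Fix $r\geq2$, $\Delta\geq0$, $0<q<1$, $\eta>0$ and $K>0$. Let $n$ be sufficiently large, and let $\nu\vdash n$ be $\Delta$-balanced with $r$ parts. Then, with probability at least $1-n^{-K}$, the graph $G=G(\nu,q)$ satisfies
$$n^{-\eta}\leq\frac{[e_\lambda]X_G}{q^{n(r-1)/2}\,\nu_1!\cdots\nu_r!\;y^\lambda\,(1+\lambda_1-\lambda_r)^{-(r-1)/2}}\leq n^\eta\quad\text{for all }\lambda\dom\nu,$$
and $[e_\lambda]X_G=0$ for all other $\lambda\vdash n$. In particular, with this probability $G$ is $e$-positive.
\end{theorem}

\begin{proof}
We may assume that $\eta\leq1/4$. The vanishing statement is Lemma~\ref{lem:support}.

Fix $\lambda\dom\nu$. Since $|\beta_\epsilon\chi_\epsilon|\leq C/n$, for large $n$ every factor of $Y$ is positive, and
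$$\log Y=\sum_\epsilon\beta_\epsilon\chi_\epsilon+O(1).$$
As $\sum_\epsilon\beta_\epsilon^2=O(1)$, Hoeffding's inequality shows that $n^{-\eta/2}\leq Y\leq n^{\eta/2}$, except with probability at most $2\exp(-c\log^2n)$. By Lemma~\ref{lem:compare} with $\ell=4(K+r+1)$ and Markov's inequality, $|F-Y|\leq n^{-1/4}$, except with probability $O(n^{-K-r-1})$.

There are at most $(n+1)^r$ partitions $\lambda\dom\nu$. Hence, for large $n$, with probability at least $1-n^{-K}$ we have
$$\tfrac12\,n^{-\eta/2}\leq F\leq2\,n^{\eta/2}$$
for all of them simultaneously. By Lemmas~\ref{lem:expansion} and \ref{lem:key}, the denominator in the statement is within a constant factor of $\bE\,[e_\lambda]X_G$. The result follows.
\end{proof}

\begin{remark}
For $r\geq3$, the words ``almost all'' cannot be removed from Theorem~\ref{the:main}. The claw has independence number $3$, as does the saltire graph $SA_{3,3}$ of \cite{DFvW}, and neither is $e$-positive. Our constants come partly from compactness, so the proof does not give an explicit value of $n$ beyond which $e$-positivity prevails.
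\end{remark}

We end with two extensions of Theorem~\ref{the:random} that we have not proved. Balance was used to keep every clique of linear size and, in Lemma~\ref{lem:key}, to place the peak of the integral at $u=\one$, whereas Lemma~\ref{lem:positive} needs no such hypothesis. We therefore conjecture that $G(\nu,q)$ is $e$-positive with probability tending to $1$ whenever all parts of $\nu$ are at least a fixed multiple of $n$. We also conjecture that, for $1$-balanced $\nu$, the number of cliques may grow as fast as $c\log n$ for some $c=c(q)>0$. This would show that there are $2^{\binom n2-O(n^2/\log n)}$ $e$-positive graphs on $n$ vertices.

\end{document}
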